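\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\inv}[1]{\overline{#1}}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}{\triangleleft}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator\unit{U}
\DeclareMathOperator\stunit{StU}
\DeclareMathOperator\Ker{Ker}

\title{A short coordinatization of groups with\\
\(\mathsf{BC}_\ell\)-commutator relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E.~Voronetsky proved that a group with root subgroups indexed by
\(\mathsf{BC}_\ell\), \(\ell \geq 4\), subject to the Chevalley commutator
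formula and natural generation conditions, is a quotient of the Steinberg
group of an odd form ring with a Peirce decomposition. We give a short
self-contained proof. The commutator identities are read off from unipotent
radicals, the ring is obtained from an explicit module, and the odd form
parameter is built from quadratic maps, so that its axioms hold pointwise.
The argument also covers the version over a commutative ring, the case of
rank \(3\) under associativity conditions, and the converse statements.
\end{abstract}

\section{Introduction}

A Chevalley group over a commutative ring contains subgroups \(G_\alpha\)
indexed by a root system, and the Chevalley commutator formula describes the
commutator of any two non-opposite ones. Coordinatization theorems reverse
this construction: they start from an abstract group with such subgroups and
recover a ring or a similar structure. For groups with Weyl elements this was
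done by Z.~Shi \cite{shi} in the simply laced case, and by T.~Wiedemann
\cite{wiedemann} and E.~Voronetsky \cite{revisited} for the other
crystallographic root systems of rank at least \(3\).

If no Weyl elements are assumed, as in \cite{loos-neher}, then roots of equal
length may have non-isomorphic root subgroups, and one has to look for a
non-unital ring with a Peirce decomposition. Voronetsky treated the type
\(\mathsf A_\ell\) in \cite{a-comm}. For the type \(\mathsf{BC}_\ell\) he used
his odd form rings \cite{thesis, twisted}, which extend the constructions of
A.~Bak \cite{bak} and V.~Petrov \cite{petrov}, and obtained the following
result \cite{bc-comm}.

\begin{theorem*}
Suppose that \(\ell \geq 4\) and a group \(G\) has root subgroups satisfying
\ref{c1}--\ref{c5} below. Then there are an odd form ring \((R, \Delta)\) with
a Peirce decomposition and an epimorphism \(\stunit(R, \Delta) \to G\) that
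maps each root subgroup onto the corresponding root subgroup of \(G\), with
kernel central in \(\stunit(R, \Delta)\). If a commutative ring \(K\) acts on
the root subgroups as in \ref{c6}--\ref{c8}, then \((R, \Delta)\) can be chosen
to be an augmented odd form \(K\)-algebra such that these kernels are trivial.
\end{theorem*}

The group supplies only some of the Peirce components of \((R, \Delta)\), and
the problem is to construct the others. In \cite{bc-comm}, which contains the
only proof known to us, they are given by generators and relations. Products
and actions are then defined and checked case by case, with the help of
auxiliary presentations and a calculus of free odd form groups and
sesquiquadratic maps. The statement without \(K\) is deduced afterwards from a
theory of universal central extensions.

Our proof needs none of this machinery. It rests on four observations.
\begin{itemize}
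\item Conjugation by a long root element induces an equivariant homomorphism
between parts of two unipotent radicals. Together with the commutator pairing
it yields all the identities that we need.
\item The ring can be taken universal, hence associative by definition. One
explicit module then shows that the given components embed in it.
\item The map \(\rho\) may be multivalued on a short root subgroup. We pass to
its graph, and this is the central extension appearing in the theorem. Thus
both statements are proved at once.
\item An element \(u\) of the odd form parameter can be represented by the
quadratic map \(x \mapsto u \cdot x\). For such maps the action of the ring is
precomposition, and the axioms hold pointwise.
\end{itemize}

The definitions, the commutator operations and the associativity conditions
are taken from \cite{bc-comm}, where the identities of lemma \ref{identities}
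are listed in an equivalent form (see also \cite{revisited}). The tensor
description of the diagonal components, and the device of defining an
operation by comparing decompositions of two of its arguments, come from
\cite{a-comm, bc-comm}. Proving a normal form by constructing an action goes
back to van der Waerden \cite{waerden}. Our quadratic maps are an analogue of
the multipliers of a ring \cite{hochschild}, which were used for reduced groups
of type \(\mathsf A_\ell\) in \cite{a-comm}. No lemma from these works is used
in the proof of the theorem above.

Section 2 contains the definitions. In section 3 we extract a partial
algebraic structure from \(G\). It is completed to a ring in section 4 and to
an odd form algebra in section 5. Section 6 contains the main theorem
\ref{main}, including the case \(\ell = 3\), and its converse, theorem
\ref{converse}.

\section{Odd form algebras and Steinberg groups}

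Throughout, \(K\) is a commutative unital ring, \(\ell \geq 3\), and indices
are integers between \(-\ell\) and \(\ell\). We call indices \textit{apart} if
their absolute values are pairwise distinct. Our conventions are
\([g, h] = ghg^{-1}h^{-1}\) and \(g^h = h^{-1}gh\). The symbol \(\dotplus\)
denotes a group operation that need not be commutative.

An \textit{odd form \(K\)-algebra} consists of an associative, possibly
non-unital, \(K\)-algebra \(R\) with a \(K\)-linear involution, a group
\(\Delta\), and maps \(\phi \colon R \to \Delta\),
\(\pi, \rho \colon \Delta \to R\), and
\(\Delta \times (R \rtimes K) \to \Delta\), \((u, a) \mapsto u \cdot a\). They
are subject to the following axioms for \(u, v \in \Delta\), \(h, m \in R\),
and \(a, b \in R \rtimes K\).
\begin{enumerate}[label = {(F\arabic*)}]
\item \label{f1} \(\pi\) is a homomorphism,
\(\rho(u \dotplus v) = \rho(u) - \inv{\pi(u)} \pi(v) + \rho(v)\),\\
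\(\rho(u) + \inv{\pi(u)} \pi(u) + \inv{\rho(u)} = 0\),
\(u \dotplus v = v \dotplus u \dotminus \phi(\inv{\pi(u)} \pi(v))\).
\item \label{f2} \(\phi\) is a homomorphism,
\(\phi(h + \inv h) = \phi(\inv m m) = \dot 0\),\\
\(\pi(\phi(h)) = 0\), \(\rho(\phi(h)) = h - \inv h\).
\item \label{f3} \(\pi(u \cdot a) = \pi(u) a\),
\(\rho(u \cdot a) = \inv a \rho(u) a\),\\
\(u \cdot (a + b)
= u \cdot a \dotplus \phi(\inv b \rho(u) a) \dotplus u \cdot b\).
\item \label{f4} \((u \dotplus v) \cdot a = u \cdot a \dotplus v \cdot a\),
\(\phi(h) \cdot a = \phi(\inv a h a)\).
\item \label{f5} \((u \cdot a) \cdot b = u \cdot ab\), \(u \cdot 1 = u\).
\end{enumerate}
In particular, \(\phi\) has central image. An \textit{odd form ring} is an odd
form \(\mathbb Z\)-algebra. An \textit{augmentation} is a subgroup
\(\phi(R) \leq \D \leq \Ker(\pi)\), stable under \(R \rtimes K\), with a
\(K\)-module structure such that \(\phi\), \(\rho|_\D\) and all maps
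\(v \mapsto v \cdot a\) on \(\D\) are \(K\)-linear, and
\(v \cdot \kappa = \kappa^2 v\) for \(v \in \D\), \(\kappa \in K\).

A \textit{Peirce decomposition} of \((R, \Delta, \D)\) is given by
\(K\)-submodules \(R_{ij} \leq R\) and \(K\)-stable subgroups
\(\Delta^i_j \leq \Delta\) with the properties below. We abbreviate
\(\Delta_j = \Delta^0_j\) and \(\D_j = \D \cap \Delta_j\).
\begin{itemize}
\item \(R = \bigoplus R_{ij}\), \(\inv{R_{ij}} = R_{-j, -i}\),
\(R_{ij} R_{jk} \subseteq R_{ik}\),
\(\Delta^i_j \cdot R_{jk} \subseteq \Delta^i_k\), and both \(R_{ij} R_{kl}\)
and \(\Delta^i_j \cdot R_{kl}\) vanish for \(j \neq k\).
\item Each element of \(\Delta\) is uniquely a sum, in a fixed order, of
elements of all \(\Delta^i_j\) and of those \(\phi(R_{ij})\) with
\(i + j > 0\). The module \(\D\) is the direct sum of the submodules \(\D_j\)
and the same \(\phi(R_{ij})\).
\item \(\pi(\Delta_j) \leq R_{0j}\), \(\rho(\Delta_j) \subseteq R_{-j, j}\),
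\(\phi(R_{-j, j}) \leq \D_j\).
\item If \(i \neq 0\), then \(\rho(\Delta^i_j) = 0\) and
\(\pi \colon \Delta^i_j \to R_{ij}\) is an isomorphism, with inverse written as
\(a \mapsto q_i \cdot a\).
\end{itemize}
A \textit{graded odd form \(K\)-algebra} is one with an augmentation and a
Peirce decomposition. The \textit{idempotency conditions} require, for all
\(i\), \(j\) and all \(k \neq 0\), that
\begin{enumerate}[label = {(I\arabic*)}]
\item \label{i1} \(R_{ij}\) is generated by \(R_{i, \pm k} R_{\pm k, j}\);
\item \label{i2} \(\Delta_i\) is generated by
\(\Delta_{\pm k} \cdot R_{\pm k, i}\) and \(\phi(R_{-i, i})\);
\item \label{i3} \(\pi\) induces an isomorphism \(\Delta_i / \D_i \to R_{0i}\).
\end{enumerate}
In such expressions the two signs agree, and both choices of sign are used.

Let \(\ee_1, \ldots, \ee_\ell\) be the standard basis of \(\mathbb R^\ell\) and
\(\ee_{-i} = -\ee_i\). The root system \(\Phi\) of type \(\mathsf B_\ell\)
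consists of the long roots \(\ee_j - \ee_i\) and the short roots \(\ee_i\),
where \(i\), \(j\) are non-zero and apart. Adding the vectors \(2 \ee_i\) gives
the system \(\widetilde \Phi\) of type \(\mathsf{BC}_\ell\). The
\textit{Steinberg group} \(\stunit(R, \Delta)\) is generated by homomorphic
images \(X_{ij}(R_{ij})\) and \(X_i(\Delta_i)\), attached to these long and
short roots. Its relations are \(X_{ij}(a) = X_{-j, -i}(-\inv a)\),
\begin{align*}
[X_{ij}(a), X_{jk}(b)] &= X_{ik}(ab), &
[X_i(u), X_j(v)] &= X_{-i, j}(-\inv{\pi(u)} \pi(v)), \\
[X_{-i, j}(a), X_{ji}(b)] &= X_i(\phi(ab)), &
[X_i(u), X_{ij}(a)] &= X_{-i, j}(\rho(u) a)\, X_j(\dotminus u \cdot (-a))
\end{align*}
for non-zero indices that are apart, and the commutation of all other pairs of
root subgroups with non-parallel roots.

\section{Groups with root subgroups}

A subset \(\Sigma \subseteq \Phi\) is \textit{special closed} if it is cut out
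by a convex cone without opposite non-zero vectors. A root
\(\alpha \in \Sigma\) is \textit{extreme} if some linear functional vanishes on
\(\alpha\) and is positive on \(\Sigma \setminus \{\alpha\}\). Let \(G\) be a
group with subgroups \(G_\alpha\), \(\alpha \in \Phi\). The conditions of
\cite{bc-comm} are as follows, with \(i\), \(j\), \(k\) non-zero and apart.
\begin{enumerate}[label = {(C\arabic*)}]
\item \label{c1} \([G_\alpha, G_\beta] \leq \langle G_\gamma \mid
\gamma \in \Phi \cap (\mathbb R_{>0} \alpha + \mathbb R_{>0} \beta) \rangle\)
for \(\alpha \neq \pm \beta\).
\item \label{c2} \(G_\alpha \cap \langle G_\beta \mid
\beta \in \Sigma \setminus \{\alpha\} \rangle = 1\) if \(\alpha\) is extreme in
a special closed set \(\Sigma\).
\item \label{c3} The subgroups \(G_\alpha\) generate \(G\).
\item \label{c4} \(G_{\ee_i + \ee_j}\) lies in the smallest subgroup containing
\(G_{\ee_i \pm \ee_k}\), \(G_{\ee_i}\), \(G_{\ee_j \pm \ee_k}\), \(G_{\ee_j}\)
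and normalized by \(G_{\pm(\ee_i - \ee_j)}\) and \(G_{\pm \ee_k}\).
\item \label{c5} \(G_{\ee_i}\) lies in the smallest subgroup containing
\(G_{\ee_i \pm \ee_k}\) and normalized by \(G_{\pm \ee_k}\).
\end{enumerate}

Recall that a \textit{\(2\)-step nilpotent \(K\)-module} is a group \(M\) with a
central subgroup \(M_0 \geq [M, M]\), a \(K\)-module structure on \(M_0\), and
an action of the multiplicative monoid of \(K\) on \(M\) by endomorphisms. One
requires that
\[
[u \cdot \kappa, v \cdot \kappa'] = \kappa \kappa' [u, v], \qquad
u \cdot (\kappa + \kappa')
= u \cdot \kappa \dotplus \kappa \kappa' \tau(u) \dotplus u \cdot \kappa'
\]
for some \(\tau(u) \in M_0\), and that \(u \cdot \kappa = \kappa^2 u\) on
\(M_0\). Necessarily \(\tau(u) = u \dotplus u \cdot (-1)\). The remaining
conditions involve \(K\) and subgroups \(G_{2 \ee_i} \leq G_{\ee_i}\).
\begin{enumerate}[label = {(C\arabic*)}, start = 6]
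\item \label{c6} \([G_\alpha, G_\beta] \leq \prod G_{m \alpha + n \beta}\) for
non-antiparallel \(\alpha, \beta \in \widetilde \Phi\), where the product is
over integers \(m, n \geq 1\) with \(m \alpha + n \beta \in \widetilde \Phi\).
\item \label{c7} The pairs \((G_{\ee_i}, G_{2 \ee_i})\) are \(2\)-step
nilpotent \(K\)-modules, and the groups \(G_{\ee_j - \ee_i}\) are
\(K\)-modules. Write \(\cdot_\alpha\) for the resulting action on \(G_\alpha\);
for \(\alpha = 2 \ee_i\) this is the module structure.
\item \label{c8} If \(\alpha, \beta \in \widetilde \Phi\) are linearly
independent, \(x \in G_\alpha\), \(y \in G_\beta\), and
\([x, y] = \prod z_{mn}\) as in \ref{c6}, then
\([x \cdot_\alpha \kappa, y \cdot_\beta \lambda]
= \prod z_{mn} \cdot_{m \alpha + n \beta} \kappa^m \lambda^n\).
\end{enumerate}
We treat two cases in parallel. In the case \textit{with scalars}
\ref{c1}--\ref{c8} hold. In the case \textit{without scalars} only
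\ref{c1}--\ref{c5} are assumed, and we put \(K = \mathbb Z\).

The condition \ref{c2} is used in the following form.
\begin{enumerate}[label = {(N)}]
\item \label{nf} If \(g_1 \cdots g_n = 1\), where \(g_s \in G_{\alpha_s}\) and
the roots \(\alpha_s \in \Phi\) are distinct and lie in an open half-space,
then all \(g_s\) are trivial.
\end{enumerate}
Indeed, let \(\Sigma\) be the set of roots in the cone spanned by these roots.
Some \(\alpha_s\) is extreme in \(\Sigma\). By \ref{c1} the group
\(G_{\alpha_s}\) normalizes
\(\langle G_\beta \mid \beta \in \Sigma \setminus \{\alpha_s\} \rangle\), so
\(g_s\) lies in this subgroup. Hence \(g_s = 1\) by \ref{c2}, and we conclude by
induction.

Choose isomorphisms \(T_{ij} \colon R_{ij} \to G_{\ee_j - \ee_i}\) and
\(T_i \colon \Theta_i \to G_{\ee_i}\), where \(i\), \(j\) are non-zero and
apart. Define \(\inv a\) by \(T_{ij}(a) = T_{-j, -i}(-\inv a)\). By \ref{c1} and
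\ref{nf} there are unique operations such that
\begin{align*}
[T_{ij}(a), T_{jk}(b)] &= T_{ik}(ab), &
[T_i(u), T_j(v)] &= T_{-i, j}(-u \circ v), \\
[T_{-i, j}(a), T_{ji}(b)] &= T_i(a * b), &
T_i(u)^{T_{ij}(a)} &= T_j(u \cdot a)\, T_{-i, j}(u \tri a)\, T_i(u),
\end{align*}
and all other pairs of root subgroups with non-parallel roots commute. For
\(i \neq 0\) put
\[
U_i = \langle G_\alpha \mid \alpha \in \Phi,\ (\alpha, \ee_i) > 0 \rangle,
\qquad
L_i = \langle G_\alpha \mid \alpha \in \Phi,\ (\alpha, \ee_i) = 0 \rangle.
\]
By \ref{c1}, \(L_i\) normalizes \(U_i\).

\begin{lemma} \label{generation}
Let \(i\), \(j\), \(k\) be non-zero and apart.
\begin{enumerate}[label = {\upshape(\arabic*)}]
\item \(\Theta_i\) is generated by \(\Theta_{\pm k} \cdot R_{\pm k, i}\) and
\(R_{-i, \pm k} * R_{\pm k, i}\).
\item \(R_{ij}\) is abelian and is generated by \(R_{i, \pm k} R_{\pm k, j}\).
\item \([U_i, U_i] = [G_{\ee_i + \ee_j}, G_{\ee_i - \ee_j}]\), and this group
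is centralized by \(U_i\) and \(L_i\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(S = \langle G_{\pm \ee_k} \rangle\) and
\(W_i = G_{\ee_i + \ee_k} G_{\ee_i} G_{\ee_i - \ee_k}\). Then \(W_i\) is an
\(S\)-invariant subgroup, and by \ref{c5} it is the smallest one containing
\(G_{\ee_i \pm \ee_k}\).

(1) Replace the middle factor of \(W_i\) by the image of the subgroup generated
by the listed elements. The product is still an \(S\)-invariant subgroup, so it
equals \(W_i\). Now apply \ref{nf}.

(2) The group \(Z = G_{\ee_i + \ee_j}\) commutes with \(S\) and with
\(H = \langle W_i, W_j \rangle\). Let \(C \leq Z \cap H\) be generated by
\([G_{\ee_i \pm \ee_k}, G_{\ee_j \mp \ee_k}]\). The elements of \(W_i\)
commuting with \(W_j\) modulo \(C\) form an \(S\)-invariant subgroup containing
\(G_{\ee_i \pm \ee_k}\). Hence it is all of \(W_i\), and \(H = W_i W_j C\).
Next, \(G_{\pm(\ee_i - \ee_j)}\) commutes with \(S\) and normalizes
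\(\langle G_{\ee_i \pm \ee_k}, G_{\ee_j \pm \ee_k} \rangle\). So it normalizes
the group generated by the \(S\)-conjugates of this subgroup, which is \(H\).
By \ref{c4} we get \(Z \leq H\). Thus \(Z\) is abelian, and \(Z = C\) by
\ref{nf}. This is the claim for \(R_{-i, j}\).

(3) The group \(D = [G_{\ee_i + \ee_j}, G_{\ee_i - \ee_j}] \leq G_{\ee_i}\) is
central in \(U_i\). It commutes with \(S\) and with the long root subgroups of
\(L_i\). So the preimage \(Y\) of the center of \(U_i / D\) is invariant under
these groups. Since \(Y\) contains \(G_{\ee_i \pm \ee_j}\), it contains
\([G_{\ee_i \pm \ee_j}, G_{\ee_k \mp \ee_j}]\), and by (2) it contains
\(G_{\ee_i + \ee_k}\). This holds for all non-zero \(k\) apart from \(i\) and
\(j\). Then \(Y \geq W_i\), so \(Y = U_i\) and \(D = [U_i, U_i]\). In
particular, \(D\) does not depend on \(j\). Therefore it commutes with every
short root subgroup of \(L_i\) as well.
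\end{proof}

Define \(D_i \leq \Theta_i\) by \(T_i(D_i) = G_{2 \ee_i}\) in the case with
scalars and by \(T_i(D_i) = [U_i, U_i]\) in the case without. By \ref{c6} or
lemma \ref{generation}, \(T_i(D_i)\) contains \([U_i, U_i]\) and is centralized
by \(U_i\) and \(L_i\). Let
\(\pi \colon \Theta_i \to R_{0i} = \Theta_i / D_i\) be the projection, and let
\(R_{-i, 0}\) be a copy of \(R_{0i}\), the identification being written as
\(m \mapsto \inv m\) in both directions. We extend the operations to the index
\(0\) by
\[
\pi(u) a = \pi(u \cdot a), \quad
\inv a\, \inv m = \inv{ma}, \quad
\inv{\pi(u)} \pi(v) = u \circ v, \quad
\inv{\pi(u)} * \pi(v) = [v, u].
\]

\begin{lemma} \label{identities}
These operations are well defined and have the following properties. The
indices \(i\), \(j\), \(k\), \(l\) are always apart, and in \ref{p3}--\ref{p5}
they are non-zero.
\begin{enumerate}[label = {\upshape(P\arabic*)}]
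\item \label{p1} The products \(R_{ij} \times R_{jk} \to R_{ik}\) are
biadditive, \(\inv{ab} = \inv b\, \inv a\), and \((ab)c = a(bc)\) for
\(a \in R_{ij}\), \(b \in R_{jk}\), \(c \in R_{kl}\).
\item \label{p2} For \(i \neq 0\) the maps
\(* \colon R_{-i, j} \times R_{ji} \to D_i\) are biadditive,
\(a * b = \dotminus \inv b * \inv a\), and \(\inv{\pi(u)} * \pi(v) = [v, u]\).
Also, \(ab * c = a * bc\) for \(a \in R_{-i, j}\), \(b \in R_{jk}\),
\(c \in R_{ki}\).
\item \label{p3} For \(u, v \in \Theta_i\) and \(a, b \in R_{ij}\) we have
\(\pi(u \cdot a) = \pi(u) a\) and
\begin{align*}
(u \dotplus v) \cdot a &= u \cdot a \dotplus v \cdot a, &
u \cdot (a + b) &= u \cdot a \dotplus \inv b * (u \tri a) \dotplus u \cdot b, \\
u \tri (a + b) &= u \tri a + u \tri b, &
(u \dotplus v) \tri a &= u \tri a - \inv{\pi(u)} (\pi(v) a) + v \tri a.
\end{align*}
\item \label{p4} For \(u \in \Theta_k\), \(a \in R_{ki}\), \(b \in R_{kj}\),
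\(c \in R_{ij}\) we have
\begin{align*}
(u \cdot a) \cdot c &= u \cdot ac, &
(u \cdot a) \tri c &= \inv a (u \tri ac), \\
(u \tri a) c &= u \tri ac, &
\inv{(u \tri a)}\, b &= \inv a ((\dotminus u) \tri b).
\end{align*}
\item \label{p5} \((a * b) \cdot c = \inv c a * bc\) and
\((a * b) \tri c = a(bc) - \inv b (\inv a c)\) for \(a \in R_{-i, k}\),
\(b \in R_{ki}\), \(c \in R_{ij}\).
\item \label{p6} For \(k \neq 0\) the group \(R_{ij}\) is generated by
\(R_{i, \pm k} R_{\pm k, j}\). If also \(i \neq 0\), then \(\Theta_i\) is
generated by \(\Theta_{\pm k} \cdot R_{\pm k, i}\) and
\(R_{-i, \pm k} * R_{\pm k, i}\).
\item \label{p7} In the case with scalars all \(R_{ij}\) are \(K\)-modules,
\((\Theta_i, D_i)\) are \(2\)-step nilpotent \(K\)-modules, and
\(\pi(u \cdot \kappa) = \kappa \pi(u)\). The involution is \(K\)-linear, the
products and \(*\) are \(K\)-bilinear, and for \(u \in \Theta_i\),
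\(v \in D_i\), \(a \in R_{ij}\), \(i, j \neq 0\) we have
\[
(u \cdot \kappa) \cdot a = u \cdot \kappa a = (u \cdot a) \cdot \kappa, \quad
\kappa v \cdot a = \kappa (v \cdot a), \quad
\kappa v \tri a = \kappa (v \tri a).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{nf}, \(U_i / T_i(D_i)\) is the direct sum of the groups \(R_{ki}\) over
all \(k\) apart from \(i\), including \(k = 0\). Denote the components of
\(x \in U_i\) by \(x_k\). Fix non-zero \(i\), \(j\) that are apart. Let
\(U_{ij} \leq U_i\) be generated by the root subgroups of \(U_i\) with roots
orthogonal to \(\ee_j\), and let \(L_{ij}\) be generated by those with roots
orthogonal to both \(\ee_i\) and \(\ee_j\).

\textit{Pairings.} The group \(Z = G_{\ee_i + \ee_j}\) commutes with
\(U_{ij}\), \(U_{ji}\), \(L_{ij}\) and contains the commutators of the
generators of \(U_{ij}\) with those of \(U_{ji}\). So the commutator map
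\(U_{ij} \times U_{ji} \to Z\) is bimultiplicative, and so is
\(U_i \times U_i \to T_i(D_i)\). Both maps kill \(T_i(D_i)\) and \(T_j(D_j)\)
wherever these occur. Hence \(*\) and the products with non-zero outer indices
are well defined and biadditive, and the two pairings are
\begin{equation} \label{pairing}
[x, y] = T_{-i, j}\Bigl(-\sum_k \inv{x_{-k}}\, y_k\Bigr), \qquad
[x, y] = T_i\Bigl(\dotminus \sum_k \inv{x_{-k}} * y_k\Bigr).
\end{equation}
From \([y, x] = [x, y]^{-1}\) we get \(\inv{ab} = \inv b\, \inv a\) and
\(a * b = \dotminus \inv b * \inv a\).

\textit{Transport.} We have
\(T_{-i, j}(w)^{T_{ij}(b)} = T_j(\inv b * w)\, T_{-i, j}(w)\). So conjugating
\(T_i(u)\) first by \(T_{ij}(a)\) and then by \(T_{ij}(b)\) gives the formulas
for \(u \cdot (a + b)\) and \(u \tri (a + b)\). As \(\tri\) is additive in the
second variable, its definition can be rewritten as
\begin{equation} \label{comm}
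[T_i(u), T_{ij}(a)] = T_{-i, j}(u \tri a)\, T_j(\dotminus u \cdot (-a)).
\end{equation}
Now fix \(c \in R_{ij}\). For \(x \in U_{ij}\) we claim that
\[
x^{T_{ij}(c)} = \mu(x)\, T_{-i, j}(\omega(x))\, x
\]
with \(\mu(x) \in U_{ji}\) and \(\omega(x) \in R_{-i, j}\); these are unique by
\ref{nf}. For \(x = T_i(u)\) they are \(T_j(u \cdot c)\) and \(u \tri c\), and
for \(x = T_{ki}(b)\) they are \(T_{kj}(bc)\) and \(0\). Multiplying two such
expressions and using \eqref{pairing}, we obtain the claim in general together
with
\begin{equation} \label{transport}
\mu(xy) = \mu(x)\, \mu(y), \qquad
\omega(xy) = \omega(x) - \sum_k \inv{x_{-k}}\, \mu(y)_k + \omega(y).
\end{equation}
Applied to \(T_i(a * b) = [T_{-i, k}(a), T_{ki}(b)]\), this gives \ref{p5}.
Applied to \(T_i(u)\, T_i(v)\), it gives the rest of \ref{p3}. Here
\(\pi(u) c\) is well defined since \(D_i \cdot c \subseteq D_j\), by \ref{c6}
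or by \ref{p5} and lemma \ref{generation}(3).

The group \(L_{ij}\) commutes with \(T_{ij}(c)\) and \(Z\), so \(\mu\) is
\(L_{ij}\)-equivariant and \(\omega\) is \(L_{ij}\)-invariant. Take
\(g = T_k(u)\) and \(x = T_{ki}(a)\). By \eqref{comm},
\[
g x g^{-1} = T_{-k, i}(u \tri a)\, T_i(\dotminus u \cdot (-a))\, T_{ki}(a).
\]
Applying \(\mu\) we get \((u \tri a) c = u \tri ac\) and
\((u \cdot a) \cdot c = u \cdot ac\). Applying \(\omega\) we get
\begin{equation} \label{aux}
(\dotminus u \cdot (-a)) \tri c = \inv{(u \tri a)} (ac).
\end{equation}

\textit{Invariance.} The pairings \eqref{pairing} satisfy
\([g x g^{-1}, y] = [x, g^{-1} y g]\) for \(g \in L_{ij}\) and \(g \in L_i\)
respectively. For the first pairing this reads as follows.
\[
\begin{array}{ccc|c}
g & x & y & \text{identity} \\ \hline
T_{kl}(b) & T_{-i, k}(a) & T_{lj}(c) & (ab)c = a(bc) \\
T_k(u) & T_i(v) & T_{kj}(c) &
(\inv{\pi(v)} \pi(u)) c = \inv{\pi(v)} (\pi(u) c) \\
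T_k(u) & T_{ki}(a) & T_{kj}(b) &
\inv{(u \tri a)}\, b = \inv a ((\dotminus u) \tri b)
\end{array}
\]
The last row and \eqref{aux}, with \(u\), \(a\) replaced by \(\dotminus u\),
\(-a\), complete \ref{p4}. The first two rows and
\((u \cdot a) \cdot c = u \cdot ac\) give associativity unless the third or the
fourth index is \(0\), and these two cases follow by the involution. In the
same way the first two rows for the second pairing, with \(j = i\), give
\(ab * c = a * bc\).

Finally, \ref{p6} follows from lemma \ref{generation}, and \ref{p7} is \ref{c7}
together with \ref{c8} written out for the four commutator formulas.
\end{proof}

In rank \(3\) we need two \textit{associativity conditions}. Let
\begin{equation} \label{vars}
a \in R_{pt}, \quad a' \in R_{tq}, \quad b \in R_{qs}, \quad b' \in R_{sr},
\quad c \in R_{rn}, \quad |n| = |q|.
\end{equation}
For \(p\), \(t\), \(q\) non-zero and apart the conditions are
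\begin{align}
((aa')b)(b'c) &= a((a'(bb'))c) && \text{if } |s| = |t|,\ |r| = |p|;
\tag{A} \label{a1} \\
((aa')(bb'))c &= a((a'b)(b'c)) && \text{if } |s| = |p|,\ |r| = |t|.
\tag{A\('\)} \label{a2}
\end{align}
They are (A1) and (A4) among the four conditions assumed in \cite{bc-comm} for
\(\ell = 3\).

By a \textit{partial odd form ring} we mean abelian groups \(R_{ij}\) (for
\(i\), \(j\) apart) and groups \(\Theta_i\) (for \(i \neq 0\)) with
epimorphisms \(\pi \colon \Theta_i \to R_{0i}\) having central kernels \(D_i\),
an additive involution, and operations satisfying \ref{p1}--\ref{p6}. If
\(\ell = 3\), we also require \eqref{a1} and \eqref{a2}. It is a
\textit{partial odd form \(K\)-algebra} if in addition \ref{p7} holds. The next
two sections use only these axioms, and ``with scalars'' now refers to
\ref{p7}.

\section{The ring}

To \textit{decompose} an element of \(R_{ij}\) \textit{through} a non-zero
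index \(k\) is to write it as a sum of products from
\(R_{i, \pm k} R_{\pm k, j}\).

\begin{lemma} \label{triple}
For \(|q| = |n|\) and \(p\), \(r\) apart from \(q\) there are \(K\)-trilinear
maps \(\langle -, -, - \rangle \colon
R_{pq} \times R_{qr} \times R_{rn} \to R_{pn}\) such that
\(\langle x, y, c \rangle = (xy)c\) whenever \(p\) and \(r\) are apart, and
\begin{align}
\langle aa', y, c \rangle &= a \langle a', y, c \rangle, \tag{L} \label{left} \\
\langle x, bb', c \rangle &= \langle x, b, b'c \rangle. \tag{R} \label{right}
\end{align}
Here the variables are as in \eqref{vars}, with \(p\), \(t\), \(q\) apart and
\(q\), \(s\), \(r\) apart.
\end{lemma}
\begin{proof}
Suppose that \(|p| = |r|\). We first show that the equality in \eqref{a1} holds
for all \(s\) and \(t\). If they are apart, then by \ref{p1}
\[
((aa')b)(b'c) = (a(a'b))(b'c) = a((a'b)(b'c)) = a(((a'b)b')c) = a((a'(bb'))c).
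\]
Let \(|s| = |t|\). If no non-zero index is apart from \(p\), \(q\), \(s\), then
\(\ell = 3\) and the equality is assumed. Otherwise decompose \(b\) through
such an index. For \(b = b_1 b_2\) we get, by \ref{p1} and the previous case,
\[
((aa')(b_1 b_2))(b'c) = ((aa') b_1)((b_2 b')c)
= a((a'(b_1 (b_2 b')))c) = a((a'(bb'))c).
\]
Consequently, for any decompositions \(x = \sum aa'\) and \(y = \sum bb'\) we
have
\[
\sum (xb)(b'c) = \sum a((a'y)c).
\]
The common value thus depends on neither decomposition. We take it as
\(\langle x, y, c \rangle\) for \(|p| = |r|\); it is clearly trilinear.

By this definition and \ref{p1}, \eqref{left} holds if \(r\) is apart from
\(t\), and \eqref{right} holds if \(s\) is apart from \(p\). To prove
\eqref{left} for \(|r| = |t|\), decompose \(y\) through an index \(s\) apart
from \(p\), \(t\), \(q\) and use the known cases:
\[
\langle aa', bb', c \rangle = \langle aa', b, b'c \rangle
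= a \langle a', b, b'c \rangle = a \langle a', bb', c \rangle.
\]
If there is no such non-zero index, then \(\ell = 3\). We then decompose \(y\)
through \(p\), and \eqref{left} becomes \eqref{a2}. Finally, for \(|s| = |p|\)
decompose \(x\) through some \(t\) apart from \(p\) and \(q\). Then
\eqref{left} reduces \eqref{right} to the known case with first index \(t\).
\end{proof}

\begin{lemma} \label{ring}
There is a unital associative \(K\)-algebra
\(R^+ = R \oplus \bigoplus_i K e_i\) with involution, where \(R\) is an ideal
and the \(e_i\) are orthogonal idempotents with sum \(1\) and
\(\inv{e_i} = e_{-i}\). For indices that are apart, the modules \(e_i R e_j\)
are the given \(R_{ij}\), with the given products and involution. Writing
\(R_{ij} = e_i R e_j\) for all \(i\), \(j\), we also have the following.
\begin{enumerate}[label = {\upshape(\arabic*)}]
\item The condition \ref{i1} holds.
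\item The \(K\)-module \(R_{00}\) is presented by the products \(yc\), where
\(y \in R_{0r}\), \(c \in R_{r0}\), \(r \neq 0\), subject to bilinearity and to
\((bb')c = b(b'c)\) for \(b \in R_{0s}\), \(b' \in R_{sr}\) with \(0\), \(s\),
\(r\) apart.
\item For \(i \neq 0\) there is a \(K\)-linear map
\(\psi \colon R_{-i, i} \to D_i\) with \(\psi(ab) = a * b\). If
\(\psi(h) = \dot 0\) and \(h R_{ij} = \inv h R_{ij} = 0\) for all non-zero
\(j\) apart from \(i\), then \(h = 0\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(R^+\) be the universal \(K\)-algebra generated by orthogonal idempotents
\(e_i\) with sum \(1\) and by the given modules \(R_{ij}\), subject to
\(e_i a e_j = a\) for \(a \in R_{ij}\) and to the given products. By \ref{p1}
the involution extends to it. Let \(R\) be the ideal generated by the
\(R_{ij}\).

Fix \(n\). For \(q\) apart from \(n\) put \(M_q = R_{qn}\). For \(|q| = |n|\)
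let \(M_q\) be the \(K\)-module generated by bilinear symbols \(y \otimes c\),
where \(y \in R_{qr}\), \(c \in R_{rn}\) and \(r\) is apart from \(n\), with the
relations \(bb' \otimes c = b \otimes b'c\) for \(q\), \(s\), \(r\) apart. Let
\(M = K \xi \oplus \bigoplus_q M_q\), where \(\xi\) is a free generator of
degree \(n\), and let \(e_q\) act as the projection to degree \(q\). An element
\(x \in R_{pq}\) kills the other degrees and maps degree \(q\) to \(M_p\) by
\[
\begin{array}{ll}
c \mapsto xc & \text{if } p, q \text{ are apart from } n, \\
c \mapsto x \otimes c & \text{if } |p| = |n|, \\
y \otimes c \mapsto \langle x, y, c \rangle, \quad
\xi \mapsto x \text{ (when } q = n\text) & \text{if } |q| = |n|.
\end{array}
\]
The last map is well defined by \eqref{right}. We check that \(aa'\) acts as
the composite of \(a'\) and \(a\), for \(a \in R_{pt}\), \(a' \in R_{tq}\) with
\(p\), \(t\), \(q\) apart. If none of these is \(\pm n\), this is \ref{p1}. For
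\(|p| = |n|\) it is the relation of \(M_p\), for \(|t| = |n|\) it is
\(\langle a, a', c \rangle = (aa')c\), and for \(|q| = |n|\) it is
\eqref{left}. So \(M\) is an \(R^+\)-module.

The map \(M \to R^+ e_n\) given by \(\xi \mapsto e_n\), \(c \mapsto c\),
\(y \otimes c \mapsto yc\) is \(R^+\)-linear, since
\(\langle x, y, c \rangle = xyc\) in \(R^+\). Its inverse is
\(z \mapsto z \xi\). Hence \(R^+ = R \oplus \bigoplus_i K e_i\) and
\(e_q R e_n \cong M_q\). This proves the first assertion and (2), and by
\ref{p2} it gives \(\psi\).

The ideal \(R (e_k + e_{-k}) R\) contains the generators \(R_{ij}\) with \(i\),
\(j\), \(k\) apart. Any other generator is a sum of products having such a
factor, by \ref{p6}. So this ideal is \(R\), which is (1).

By (1), the elements \(h \in R_{-i, i}\) satisfying the hypothesis of (3)
annihilate \(R\) on both sides. Taken over all \(i \neq 0\), they span an
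involution-invariant ideal of \(R^+\). Factoring it out yields the second part
of (3) and preserves everything else.
\end{proof}

\section{The odd form parameter}

We begin with the graph of \(\rho\).

\begin{lemma} \label{graph}
For \(i \neq 0\) there are groups \(\Delta_i\) and maps
\(\phi \colon R_{-i, i} \to \Delta_i\), \(\pi \colon \Delta_i \to R_{0i}\),
\(\rho \colon \Delta_i \to R_{-i, i}\) satisfying \ref{f1} and \ref{f2}. For
non-zero indices that are apart there are actions
\(\Delta_i \times R_{ij} \to \Delta_j\) satisfying \ref{f3}, \ref{f4},
\((u \cdot a) \cdot b = u \cdot ab\), and \ref{i2}. There are epimorphisms
\(\sigma \colon \Delta_i \to \Theta_i\) such that
\[
\pi(\sigma(u)) = \pi(u), \quad \sigma(\phi(h)) = \psi(h), \quad
\sigma(u) \cdot a = \sigma(u \cdot a), \quad \sigma(u) \tri a = \rho(u) a,
\]
and \(\Ker(\sigma) \cdot R_{ij} = \dot 0\). In the case with scalars \(\sigma\)
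is bijective, and after identifying \(\Delta_i\) with \(\Theta_i\) the map
\(\rho|_{D_i}\) is \(K\)-linear.
\end{lemma}
\begin{proof}
Consider the pairs \((u, h) \in \Theta_i \times R_{-i, i}\) such that
\(u \tri c = hc\) for all \(c \in R_{ij}\), where \(j \neq 0\) is apart from
\(i\). By \ref{p3} they form a group under
\[
(u, h) \dotplus (u', h') = (u \dotplus u',\, h - \inv{\pi(u)} \pi(u') + h').
\]
By \((u \tri a) c = u \tri ac\) and \ref{p6}, it is enough to test the
condition for one value of \(|j|\). So \ref{p5} and \ref{p4} show that this
group contains the elements
\[
\phi(h) = (\psi(h), h - \inv h), \qquad (v \cdot a,\, \inv a (v \tri a))
\]
for \(h \in R_{-i, i}\), \(v \in \Theta_k\), \(a \in R_{ki}\), with
\(k \neq 0\) apart from \(i\). Let \(\Delta_i\) be the subgroup that they
generate. Let \(\sigma\) and \(\rho\) be the two projections, and
\(\pi(u, h) = \pi(u)\). The map \(\sigma\) is onto by \ref{p6}. The action is
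\((u, h) \cdot a = (u \cdot a, \inv a h a)\), so the generators of the second
kind are the elements of \(\Delta_k \cdot R_{ki}\).

The map \(z(u) = \rho(u) + \inv{\pi(u)} \pi(u) + \inv{\rho(u)}\) is additive on
\(\Delta_i\) and vanishes on the image of \(\phi\). For \(v \in \Delta_k\) the
last identity in \ref{p4} says that \(\inv a z(v) b = 0\) for \(a \in R_{ki}\),
\(b \in R_{kj}\) with \(i\), \(j\), \(k\) non-zero and apart. Decomposing the
right-hand factor \(a\) through \(j\), we get
\(z(v \cdot a) = \inv a z(v) a = 0\). Thus \(z = 0\).

The other identities in \ref{f1}--\ref{f4} and the associative law now hold
coordinatewise. In the first coordinate they are \ref{p2}--\ref{p5}, and in the
second they follow by expanding and using \(z = 0\). For \ref{i2}, take a
generator \(v \cdot a\) with \(v \in \Delta_j\) and \(|j| \neq |k|\), decompose
\(a\) through \(k\), and apply \ref{f3} and the associative law. The assertions
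about \(\sigma\) in the general case are clear.

In the case with scalars we have
\(\tau(u \dotplus u') = \tau(u) \dotplus \tau(u') \dotplus [u, u']\), so
\((u, h) \mapsto \tau(u) \dotminus \psi(h)\) is a homomorphism on \(\Delta_i\).
It vanishes on the generators, because
\[
\tau(\psi(h)) = 2 \psi(h) = \psi(h - \inv h), \qquad
\tau(v \cdot a) = v \cdot a \dotplus v \cdot (-a) = \inv a * (v \tri a).
\]
Hence \(\psi(h) = \tau(u)\) for all \((u, h) \in \Delta_i\). If \(u = \dot 0\),
then \(\inv h = -h\) and \(h\) satisfies the hypothesis of lemma \ref{ring}(3),
so \(h = 0\). For \(v \in D_i\) the element \(\rho(\kappa v) - \kappa \rho(v)\)
satisfies the same hypothesis, by \ref{p7} and \(\tau(v) = 2v\). So it is zero
too.
\end{proof}

Let \(j \neq 0\) and let \(X \leq R^+ e_j\) be an additive subgroup. Let
\(m \in e_0 R\) and \(h \in R\) satisfy \(h + \inv m m + \inv h = 0\). We say
that a map \(f \colon X \to \Delta_j\) has \textit{type} \((m, h)\) if
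\[
\pi(f(x)) = mx, \quad \rho(f(x)) = \inv x h x, \quad
f(x + y) = f(x) \dotplus \phi(\inv y h x) \dotplus f(y).
\]
Thus \ref{f3} says that \(x \mapsto u \cdot x\) has type
\((\pi(u), \rho(u))\). If \(f\) and \(f'\) have types \((m, h)\) and
\((m', h')\), then \ref{f1} and \ref{f2} give the following rules, where
\(g \in R\) and \(a \in R^+\).
\begin{equation} \label{rules}
\begin{array}{c|cccc}
\text{map} & f \dotplus f' & \dotminus f & x \mapsto \phi(\inv x g x) &
x \mapsto f(ax) \\ \hline
\text{type} & (m + m',\, h - \inv m m' + h') & (-m, \inv h) &
(0, g - \inv g) & (ma, \inv a h a)
\end{array}
\end{equation}
The set on which two maps of the same type agree is a subgroup of \(X\).
Therefore \textit{a map is determined by its type and its values on additive
generators}.

\begin{lemma} \label{action}
The actions extend to maps \(\Delta_i \times e_i R^+ e_j \to \Delta_j\) for all
non-zero \(i\), \(j\), satisfying \ref{f3}, \ref{f4},
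\((u \cdot x) \cdot y = u \cdot xy\), and \(u \cdot e_i = u\). In the case with
scalars \(u \cdot \kappa e_i = u \cdot \kappa\), and
\(\kappa v \cdot x = \kappa (v \cdot x)\) for \(v \in D_i\).
\end{lemma}
\begin{proof}
Let \(|i| = |j|\). Fix non-zero \(k\), \(l\), depending only on \(|i|\), such
that \(i\), \(k\), \(l\) are apart. Write \(u \in \Delta_i\) as
\(\sum^\cdot_s v_s \cdot a_s \dotplus \phi(h)\) with
\(v_s \in \Delta_{\pm k}\), and put
\[
u \cdot x = \sum^\cdot_s v_s \cdot a_s x \dotplus \phi(\inv x h x).
\]
By \eqref{rules} this map has type \((\pi(u), \rho(u))\). It sends \(yz\) to
\((u \cdot y) \cdot z\) for \(y \in R_{i, \pm l}\), \(z \in R_{\pm l, j}\). If
\(i = j\), it sends \(e_i\) to \(u\), and in the case with scalars it sends
\(\kappa e_i\) to \(u \cdot \kappa\) by \ref{p7}. These arguments generate
\(e_i R^+ e_j\), so the map does not depend on the expression chosen for \(u\).
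Now \ref{f3} and \ref{f4} are clear. The maps \(x \mapsto \kappa v \cdot x\)
and \(x \mapsto \kappa (v \cdot x)\) have the same type and agree on the same
generators, so they coincide.

Denote by \(\mathrm A(i, j, n)\) the law \((u \cdot x) \cdot y = u \cdot xy\)
for \(u \in \Delta_i\), \(x \in e_i R^+ e_j\), \(y \in e_j R^+ e_n\). Both
sides are additive in \(u\), and they agree on the image of \(\phi\). So by
\ref{i2} this law follows from
\[
((v \cdot a) \cdot x) \cdot y = (v \cdot ax) \cdot y = v \cdot axy
= (v \cdot a) \cdot xy
\]
as soon as \(\mathrm A(\pm p, i, j)\), \(\mathrm A(\pm p, j, n)\),
\(\mathrm A(\pm p, i, n)\) hold for some \(p \neq 0\) apart from \(i\).

We know the law for three indices that are apart. By construction we also know
\(\mathrm A(\pm k, j, n)\) for \(|j| = |n|\), where \(k\) is the index fixed for
\(|j|\). Taking \(p = k\), we obtain \(\mathrm A(i, j, n)\) whenever \(i\) is
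apart from both \(j\) and \(n\). In the remaining cases \(i\), \(j\), \(n\)
have at most two absolute values, and we take \(p\) apart from all of them.
\end{proof}

\begin{lemma} \label{parameter}
The ring \(R\) and the groups \(\Delta_i\), \(i \neq 0\), with their operations
are components of a graded odd form \(K\)-algebra \((R, \Delta, \D)\)
satisfying \ref{i1} and \ref{i2}. In the case with scalars \(\D_i = D_i\) for
\(i \neq 0\), and \ref{i3} holds as well.
\end{lemma}
\begin{proof}
Let \(\Omega\) be the set of triples \((m, h, f)\), where
\(f = (f_j)_{j \neq 0}\) is a family of maps \(f_j \colon R^+ e_j \to \Delta_j\)
of type \((m, h)\). The rules \eqref{rules} define on \(\Omega\) a group
operation, a map \(\phi \colon R \to \Omega\), and an action of \(R^+\) by
precomposition. Put \(\pi(m, h, f) = m\) and \(\rho(m, h, f) = h\). Then
\ref{f1}--\ref{f5} hold pointwise, for all \(a, b \in R^+\). For the axiom
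\(\phi(\inv m m) = \dot 0\) with arbitrary \(m \in R\), put
\(\eps = \sum_{i > 0} e_i\), so that \(\eps + \inv \eps = 1 - e_0\), and use
\(\inv m m = \inv{e_0 m}\, e_0 m + \inv m \eps m + \inv{\inv m \eps m}\).

For \(i \neq 0\) we embed \(\Delta_i\) in \(\Omega\) by
\(u \mapsto (\pi(u), \rho(u), x \mapsto u \cdot e_i x)\). This map is injective
since \(u \cdot e_i = u\), and it respects all operations by lemma
\ref{action}. Let \(\Delta_0 \leq \Omega\) be generated by \(\phi(R_{00})\) and
all \(\Delta_i \cdot R_{i0}\), \(i \neq 0\). By \ref{f4} and \ref{f5},
\(\Delta_i \cdot e_i R^+ e_j \subseteq \Delta_j\) for all \(i\) and \(j\).
Moreover, \(e_i\) acts identically on \(\Delta_i\) and kills the other
\(\Delta_j\). Decomposing \(a\) in a generator \(u \cdot a\) by \ref{i1}, we
get \ref{i2} for all indices.

The subgroup \(\Delta^0\) generated by \(\phi(R)\) and all \(\Delta_i\) is
stable under \(R^+\) by \ref{f3}. By \ref{f1} and \ref{f2} each of its elements
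has the form
\[
w = \sum^\cdot_i u_i \dotplus \sum^\cdot_{i + j > 0} \phi(h_{ij}), \qquad
u_i \in \Delta_i, \quad h_{ij} \in R_{ij}.
\]
This expression is unique: \(u_i = w \cdot e_i\), and the \(h_{ij}\) are
recovered by applying \(\rho\) to the second sum.

It remains to add the hyperbolic part. Let
\(\Delta = \Delta^0 \times (1 - e_0) R\) with
\begin{gather*}
(u, x) \dotplus (v, y) = (u \dotplus v \dotplus \phi(\inv y \eps x),\, x + y),
\qquad (u, x) \cdot a = (u \cdot a, xa), \\
\pi(u, x) = \pi(u) + x, \qquad \rho(u, x) = \rho(u) - \inv x \eps x, \qquad
\phi(h) = (\phi(h), 0).
\end{gather*}
The axioms \ref{f1}--\ref{f5} follow by substitution, using
\(\inv{\pi(u)} x = 0\) and \(\inv x \eps y + \inv x\, \inv \eps y = \inv x y\).
We identify \(\Delta^0\) with \(\Delta^0 \times 0\) and put
\(\Delta^i_j = \dot 0 \times R_{ij}\) for \(i \neq 0\). Since
\(R \rtimes K = R + K1 \subseteq R^+\), we have an odd form \(K\)-algebra with
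all properties of a Peirce decomposition that do not involve \(\D\).

In the case without scalars take \(\D = \phi(R)\). In the case with scalars the
triples \((0, h, f) \in \Omega\) form a \(K\)-module under
\(\kappa (0, h, f) = (0, \kappa h, \kappa f)\), because \(f_j\) takes values in
\(D_j\). The maps \(\phi\), \(\rho\) and the action of \(R^+\) are \(K\)-linear
for this structure, and by lemma \ref{action} it extends the given structure on
each \(D_i\). So the subgroup \(\D\) generated by \(\phi(R)\) and all
\(D_i \cdot R^+\) is a submodule. The equality \(v \cdot \kappa = \kappa^2 v\)
holds on its generators, hence \(\D\) is an augmentation. In both cases \(\D\)
contains \(\phi(R)\) and is stable under the \(e_i\), so it decomposes as
required.

In the case with scalars \(\D_i = D_i\) and \ref{i3} are clear for
\(i \neq 0\). By lemma \ref{ring}(2), the rule \(\pi(u) a \mapsto u \cdot a\)
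for \(u \in \Delta_i\), \(a \in R_{i0}\), \(i \neq 0\) defines a homomorphism
\(R_{00} \to \Delta_0 / \D_0\). It is inverse to the one induced by \(\pi\).
\end{proof}

\section{Coordinatization}

\begin{theorem} \label{main}
Let \(\ell \geq 3\) and let \(G\) satisfy \ref{c1}--\ref{c5}. If \(\ell = 3\),
assume also \eqref{a1} and \eqref{a2}. Then there are a graded odd form
\(\mathbb Z\)-algebra \((R, \Delta, \D)\) satisfying the idempotency conditions
and an epimorphism \(\stunit(R, \Delta) \to G\) mapping root subgroups onto
root subgroups. It is injective on the long root subgroups, and its kernels on
the short ones are central in \(\stunit(R, \Delta)\).

If \(G\) also satisfies \ref{c6}--\ref{c8} over \(K\), then there is such a
graded odd form \(K\)-algebra for which all maps of root subgroups are
isomorphisms. They preserve the action of \(K\) and send \(X_i(\D_i)\) onto
\(G_{2 \ee_i}\).
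\end{theorem}
\begin{proof}
Apply lemma \ref{parameter} to the partial odd form ring or \(K\)-algebra of
lemma \ref{identities}. By the commutator formulas in \(G\), including
\eqref{comm}, and by lemma \ref{graph}, the rule
\[
X_{ij}(a) \mapsto T_{ij}(a), \qquad X_i(u) \mapsto T_i(\sigma(u))
\]
respects the Steinberg relations. The resulting homomorphism is onto by
\ref{c3}. In the case with scalars \(\sigma\) is bijective, and we are done.

In the case without scalars let \(u \in \Delta_i\) lie in \(\Ker(\sigma)\).
Then \(\pi(u) = 0\), \(\rho(u) R_{ij} = 0\), and \(u \cdot R_{ij} = \dot 0\) for
non-zero \(j\) apart from \(i\). So \(X_i(u)\) commutes with all root subgroups
except possibly \(X_{-i}(\Delta_{-i})\). By \ref{i1} and \ref{i2} that subgroup
lies in the group generated by the others. Hence \(X_i(u)\) is central.

Only \ref{i3} may still fail. Consider the groups \(R_{ij}\) and \(\Delta_i\)
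for non-zero \(i\), \(j\) that are apart, with \(a * b = \phi(ab)\),
\(u \tri a = \rho(u) a\), \(u \circ v = \inv{\pi(u)} \pi(v)\), and with
\(\Delta_i / \D_i\) in place of \(R_{0i}\). By \ref{f1}--\ref{f5}, \ref{i1},
\ref{i2} they form a partial odd form \(\mathbb Z\)-algebra. Lemma
\ref{parameter} in the case with scalars completes it to an algebra satisfying
all idempotency conditions, with the same Steinberg group and root subgroups.
\end{proof}

For the converse we need one standard fact about graded odd form algebras, see
\cite{thesis} or \cite[\S 2]{bc-comm}. The set
\[
\unit(R, \Delta) = \{g \in \Delta \mid \pi(g) = \inv{\rho(g)},\
\pi(g) \inv{\pi(g)} = \inv{\pi(g)} \pi(g)\}
\]
is a group under \(gh = g \cdot \pi(h) \dotplus h \dotplus g\), and the
Steinberg relations hold for its elements
\begin{align*}
E_{ij}(a) &= q_i \cdot a \dotminus q_{-j} \cdot \inv a \dotminus \phi(a), \\
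E_i(u) &= u \dotplus q_{-i} \cdot (\rho(u) - \inv{\pi(u)})
\dotminus \phi(\rho(u) + \pi(u)).
\end{align*}

\begin{theorem} \label{converse}
For every partial odd form ring there is a group satisfying \ref{c1}--\ref{c5}
with the given root subgroups and commutator operations. For a partial odd form
\(K\)-algebra there is such a group satisfying \ref{c1}--\ref{c8}.
\end{theorem}
\begin{proof}
Take \((R, \Delta, \D)\) from lemma \ref{parameter}. Let \(G\) be the quotient
of \(\stunit(R, \Delta)\) by the subgroup \(N\) generated by all
\(X_i(\Ker(\sigma))\), which is central by the previous proof. In the case with
scalars \(N = 1\), and we put \(G_{2 \ee_i} = X_i(\D_i)\). Write \(X_\alpha\)
and \(E_\alpha\) for the root elements with root \(\alpha\). It suffices to
prove the following claim: if \(\alpha\) is extreme in \(\Sigma\) and
\[
X_\alpha(w) \in N\, \langle X_\beta(-) \mid
\beta \in \Sigma \setminus \{\alpha\} \rangle,
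\]
then \(w = 0\) for long \(\alpha\) and \(\sigma(w) = \dot 0\) for short
\(\alpha\). Indeed, this identifies the root subgroups of \(G\) and gives
\ref{c2}. The other conditions are then read off from the Steinberg relations,
\ref{i1}, and \ref{i2}.

Let \(\lambda\) be a linear functional vanishing on \(\alpha\) and positive on
\(\Sigma \setminus \{\alpha\}\). Give \(R_{ij}\), \(\Delta^i_j\), and
\(\phi(R_{ij})\) the weight \(\lambda(\ee_j - \ee_i)\), where \(\ee_0 = 0\).
The components of positive and of non-positive weight form subgroups
\(\Delta_{>0}\) and \(\Delta_{\leq 0}\) with trivial intersection. The first
one contains all \(E_\beta(-)\) for \(\beta \in \Sigma \setminus \{\alpha\}\)
and, by \ref{f3}, is closed under the unitary multiplication.

If \(u \in \Delta_i\) lies in \(\Ker(\sigma)\), then \(\rho(u)\) annihilates
\(R\) and \(E_i(u) \cdot R = \dot 0\). So \(E_i(u)\) is central in \(\Delta\),
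and left multiplication by it in \(\unit(R, \Delta)\) is just addition. The
assumption therefore gives \(E_\alpha(w) = g \dotplus \sum^\cdot_i E_i(u_i)\)
with \(g \in \Delta_{>0}\) and \(\sigma(u_i) = \dot 0\). Each \(E_i(u_i)\) lies
in one of the two subgroups, and \(E_\alpha(w) \in \Delta_{\leq 0}\). Hence
\(E_\alpha(w)\) is the sum of some of the \(E_i(u_i)\). For long \(\alpha\),
applying \(\pi\) gives \(w = 0\). For \(\alpha = \ee_i\), the element
\(E_i(w) \cdot e_i = w \dotplus q_{-i} \cdot \rho(w) \dotminus \phi(\rho(w))\)
determines \(w\), so \(w\) is \(u_i\) or \(\dot 0\).
\end{proof}

\begin{remark*}
Theorem \ref{converse} applies to the partial graded odd form rings and
algebras of \cite{bc-comm} that satisfy (R29), (R30) and, for \(\ell = 3\), the
associativity conditions. We use the numbering of the axioms from that paper.
The groups \(R_{ij}\) are abelian by (R1). Let \(D_i\) be the given filtration
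or, without scalars, the subgroup generated by all \(a * b\). In the latter
case it is central and contains the commutators by (R5) and (R14). By (R20) one
value of the inner index suffices to generate it, so
\(D_i \circ \Theta_j = 0\) and \(D_i \cdot R_{ij} \subseteq D_j\) by (R21) and
(R25). The operations with index \(0\) are therefore defined, and
\ref{p1}--\ref{p7} are the remaining axioms rewritten in terms of them.

The last assertion of \cite[theorem 3]{bc-comm} also follows. The map
\(\sigma\) is a central extension in the sense of that paper, so it is
bijective if the partial ring is centrally closed. If
\((\dot 0, h) \in \Delta_i\), then \(\psi(h)\) lies in the center of the
partial ring. So in the centerless case \(h = 0\) by lemma \ref{ring}(3), and
\(\sigma\) is again bijective.
\end{remark*}

\end{document}
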